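# Rotational Viscosity and Director Freezing in a Supercooled Nematic Liquid Crystal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the non-linear fluctuating hydrodynamics of a compressible nematic without a loop expansion. The one-loop theory predicts that supercooling enhances the five flow viscosities but not the director viscosities $\gamma_1$ and $\gamma_2$. We show that the director viscosities do grow. For a stiff director and creeping flow, the excess part of $\gamma_1$ lies between two fixed multiples of the excess part of the fully renormalized shear viscosity $\nu_2$. This holds to all orders and for arbitrary bare viscosities. The flow-alignment parameter then tends to a value fixed by the free energy, and one flow viscosity, $\nu_3$, saturates. For a finite Frank constant, with inertia, we obtain an exact lower bound on $\gamma_1$ in terms of the longitudinal viscosity kernel and the anisotropy of the structure factor. The nematic axis freezes together with the density, and the resulting random anisotropy does not destroy long-range order.

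## 1. Introduction

In a nematic that is cooled without crystallizing, both the density pattern and the director can freeze. The viscosities decide whether these are one event or two. Five coefficients $\nu_1,\dots,\nu_5$ damp the flow, while $\gamma_1$ and $\gamma_2=-\lambda\gamma_1$ govern the rotation of the director relative to the fluid. If the $\nu_i$ grow and $\gamma_1$ does not, the glass has a mobile director.

De, Pelcovits, Vogel and Vogel [1] approached this question by extending the density feedback theory of simple liquids [2] to nematics. At one loop they found that all five $\nu_i$ grow, but found no growth of $\gamma_1$ or $\gamma_2$. They suggested that the frozen density might instead act as a random anisotropy, which would destroy nematic order in an infinite sample.

A later simulation found that positions and orientations freeze together and that nematic order persists [3]. To our knowledge, no theory of the viscosities has accounted for this. The mode-coupling theory of ellipsoids starts from the isotropic phase [4], and molecular theories of the nematic viscosities take a rotational diffusion constant as input [5]. Loop expansions of fluctuating hydrodynamics can also violate the fluctuation-dissipation theorem [6].

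The closest earlier work is the affine model of Baalss and Hess [7], which treats perfectly aligned ellipsoids of axis ratio $Q$ as stretched spheres and gives $\gamma_1=(Q-1/Q)^2\eta$. A phenomenological theory of relaxing anisotropic elasticity also yields relations among the viscosities [8]. The affine model takes the dynamics, as well as the energy, to be the image of an isotropic one. This is not true of the equations of Ref. 1, whose bare viscosities are arbitrary and whose director fluctuates.

In this paper we derive exact inequalities for those equations. When the feedback comes from density fluctuations alone, our main result is

$$
\frac{g}{R}\le\frac{\gamma_1-\gamma_1^0}{\nu_2-\nu_2^0}\le gR . \tag{1.1}
$$

The superscript $0$ marks bare values. The constants $g$ and $R$ are computed from bare parameters and contain no information about the slow dynamics. Thus $\gamma_1$ follows $\nu_2$ whether the transition is sharp or rounded. The derivation combines the affine map with a variational principle for the viscosity, of the kind used for polymers in Ref. 9. For a fluctuating director we obtain lower bounds on $\gamma_1$ by a resolvent method from the theory of Markov processes [10].

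Section 2 sets out the equations and Section 3 derives the results for the viscosities. Section 4 treats the director modes and the glass. The estimates for a fluctuating director are proved in the Appendix.

## 2. Non-Linear Equations of Motion

The fields are the mass density $\rho$, the momentum density $\mathbf P$ and the unit director $\mathbf n$. The energy is

$$
H=\int d^3x\left[\frac{P^2}{2\rho}+U(\rho)+\frac B2(\nabla\rho)^2+\frac I2(\mathbf n\cdot\nabla\rho)^2+\frac K2\,\partial_in_j\,\partial_in_j\right], \tag{2.1}
$$

with $B>0$, $B+I>0$ and $I\neq0$. The potential $U$ is quadratic in Ref. 1 and arbitrary here.

Let $\mathbf v=\delta H/\delta\mathbf P$, and let $A$ and $\Omega$ be the symmetric and antisymmetric parts of the matrix $\partial_jv_i$. With $\mathbf N=(\partial_t+\mathbf v\cdot\nabla)\mathbf n-\Omega\mathbf n$, the equations of motion are

$$
\begin{aligned}
\partial_t\rho&=-\nabla\cdot(\rho\mathbf v),\\
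\partial_t\mathbf P&=\nabla\cdot(\sigma^R+\sigma^D)+\text{noise},\\
\mathbf N&=\lambda^0(A\mathbf n)_\perp-(\delta H/\delta\mathbf n)_\perp/\gamma_1^0+\text{noise}.
\end{aligned}\tag{2.2}
$$

The reversible stress $\sigma^R$ follows from the Poisson brackets, and we will not need its form. The dissipation per unit volume is

$$
D^0(A,\mathbf N)=\sigma^D\!:\!A+\gamma_1^0\,|\mathbf N-\lambda^0(A\mathbf n)_\perp|^2 , \tag{2.3}
$$

where $\sigma^D\!:\!A$ is a positive definite uniaxial quadratic form with coefficients $\nu_1^0,\dots,\nu_5^0$. We use the conventions of Ref. 1. For $\mathbf n$ along $z$, the off-diagonal strain rates and $\mathbf N$ contribute

$$
4\nu_2A_{xy}^2+\sum_{i=x,y}\left[4\nu_3A_{iz}^2+\gamma_1(N_i-\lambda A_{iz})^2\right]. \tag{2.4}
$$

This expression defines both the bare and the renormalized coefficients.

Brackets denote averages with weight $e^{-\beta H}$ in a periodic cell of volume $V$. We write $\mathcal L$ for the generator of the dynamics and $\mathcal E(f)=-\langle f\mathcal Lf\rangle$ for its Dirichlet form. Fourier components are normalized by $V^{-1/2}$, and $\int_q$ means $\int d^3q/(2\pi)^3$. We use the equations in two forms.

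*The full equations.* We impose an isotropic cutoff, with the reversible terms written so that the Gibbs distribution remains stationary [11]. The reversible part of $\mathcal L$ is then antisymmetric, and the dissipative part is symmetric and does not act on $\rho$. Let $\nu_{\min}$ be the largest number with $\sigma^D\!:\!A\ge2\nu_{\min}A\!:\!A$. Since $\int2A\!:\!A\ge\int|\nabla\mathbf v|^2$ for periodic fields,

$$
\mathcal E(f)\ge k_BT\,\nu_{\min}\left\langle\int d^3x\left|\nabla\frac{\delta f}{\delta\mathbf P}\right|^2\right\rangle . \tag{2.5}
$$

*Density feedback alone.* The final analysis of Ref. 1 discards the feedback from director fluctuations. We isolate the remaining mechanism by taking $K\to\infty$. The director is then a uniform vector $\mathbf n(t)$, and the elastic torques act as constraint forces. We also neglect inertia, as is appropriate for a very viscous liquid. All non-linearities in the density are kept.

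To measure the viscosities we prescribe $\mathbf n(t)$ and deform the cell. Thus $\mathbf x=C\boldsymbol\xi$, with $\boldsymbol\xi$ in the unit torus and $\dot C=\kappa C$. The velocity is $\kappa\mathbf x+\mathbf u$, where $\mathbf u$ is periodic with zero mean. The two parts contribute separately to $\int D^0$. The contribution of $\mathbf u$, evaluated at $\dot{\mathbf n}=0$, is $\sum_{k\ne0}\mathbf u_k^\dagger L(\mathbf k)\mathbf u_k$. This defines a positive definite matrix $L$, quadratic in $\mathbf k$. Force balance equates $L\mathbf u_k$ to the thermodynamic force plus noise.

Introduce

$$
r=\frac{B+I}{B},\qquad a=1+(\sqrt r-1)\,\mathbf{nn},\qquad \mathbf y=a^{-1}\mathbf x . \tag{2.6}
$$

The two density gradient terms of (2.1) combine into $\frac B2(\nabla_y\rho)^2$, and the Jacobian $\sqrt r$ is constant. In the coordinates $\mathbf y$ the energy is therefore that of a simple fluid. Everything below also holds for any other density functional that is isotropic in $\mathbf y$, including one with a peak in the structure factor.

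In this limit we use a cutoff that moves with the fluid. We write $\rho=m\sum_\alpha W(\mathbf x-\mathbf x_\alpha)$, where $W$ is a smooth normalized function of $|a^{-1}\mathbf x|$. Each point $\mathbf x_\alpha$ moves with the velocity averaged over its weight $W$. The points then diffuse with detailed balance, and

$$
\mathcal E(f)=k_BT\Big\langle\sum_{k\ne0}\mathbf F_k^\dagger L(\mathbf k)^{-1}\mathbf F_k\Big\rangle,\qquad
\mathbf F(\mathbf x)=\sum_\alpha W(\mathbf x-\mathbf x_\alpha)\frac{\partial f}{\partial\mathbf x_\alpha}. \tag{2.7}
$$

We take the undeformed cell to be a cube in $\mathbf y$, with $\mathbf n$ along $z$.

## 3. Viscosity Coefficients

We begin with density feedback alone. At fixed $\boldsymbol\xi_\alpha$, the energy depends on $C$ and $\mathbf n$ only through the metric $E^TE$, where $E=a^{-1}C$ is the cell of the simple fluid. Differentiating gives $\frac{d}{dt}E^TE=2E^T\tilde AE$, with

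$$
\tilde A=\tfrac12\,a^{-1}\Big(\kappa a^2+a^2\kappa^T-\frac{d\,a^2}{dt}\Big)a^{-1}. \tag{3.1}
$$

A simple fluid strained at the rate $\tilde A$ has the same change of metric. Hence $\partial_tH=\tilde A\!:\!X$, where $X$ is the volume integral of the stress of that fluid.

Inserting $a^2=1+(r-1)\mathbf{nn}$ shows that the diagonal and $xy$ components of $\tilde A$ equal those of $A$. The remaining ones are

$$
\tilde A_{iz}=-\frac{r-1}{2\sqrt r}\,(N_i-\lambda_cA_{iz}),\qquad
\lambda_c=\frac{r+1}{r-1}=1+\frac{2B}{I},\qquad i=x,y. \tag{3.2}
$$

Director rotation and $xz$ shear thus couple to the density through the same operator $X_{xz}$.

Write the distribution of the points as $p_{\rm eq}(1+\phi)$, where $p_{\rm eq}$ is the Gibbs distribution for the instantaneous $C$ and $\mathbf n$. To first order in the rates,

$$
\partial_t\phi=\mathcal L\phi+\beta\,\tilde A\!:\!\delta X,\qquad \delta X=X-\langle X\rangle .
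$$

The change of the mobility does not enter at this order, because $p_{\rm eq}$ is stationary for every mobility. Solving for $\phi$ gives the exact linear response at Laplace frequency $s$:

$$
D=D^0+\eta[\tilde A\!:\!X;s],\qquad
\eta[O;s]=\frac\beta V\int_0^\infty dt\,e^{-st}\langle\delta O(t)\,\delta O(0)\rangle . \tag{3.3}
$$

Reflections in the coordinate planes show that each off-diagonal component of $X$ is uncorrelated with all the other components. Comparing (3.3) with (2.4), we find

$$
\delta\nu_2\equiv\nu_2-\nu_2^0=\eta[X_{xy};s]. \tag{3.4}
$$

The $xz$ part of $D$ is

$$
4\nu_3^0A_{xz}^2+\gamma_1^0(N_x-\lambda^0A_{xz})^2+\delta\gamma_1\,(N_x-\lambda_cA_{xz})^2,
$$

where

$$
\delta\gamma_1=g\,\eta[X_{xz};s],\qquad g=\frac{(r-1)^2}{r}=\frac{I^2}{B(B+I)} . \tag{3.5}
$$

Completing the square yields, at every frequency,

$$
\gamma_1=\gamma_1^0+\delta\gamma_1,\qquad \gamma_2=\gamma_2^0-\lambda_c\,\delta\gamma_1, \tag{3.6}
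$$

$$
\lambda=\lambda_c+(\lambda^0-\lambda_c)\frac{\gamma_1^0}{\gamma_1},\qquad
\nu_3=\nu_3^0+\frac{\gamma_1^0}{4}(\lambda^0-\lambda_c)^2\Big(1-\frac{\gamma_1^0}{\gamma_1}\Big). \tag{3.7}
$$

It remains to compare (3.4) with (3.5). The two correlation functions are not equal, since the dynamics is not isotropic in $\mathbf y$. Let

$$
L_*(\mathbf k)=a^{-1}\big[\,|a\mathbf k|^2+(a\mathbf k)(a\mathbf k)\,\big]a^{-1}.
$$

In the coordinates $\mathbf y$, this is the viscosity matrix of an isotropic fluid with unit bare shear viscosity. Both $L$ and $L_*$ are positive definite and quadratic in $\mathbf k$. There are therefore positive constants $\nu_\pm$ such that

$$
\nu_-L_*(\mathbf k)\le L(\mathbf k)\le\nu_+L_*(\mathbf k)\quad\text{for all }\mathbf k . \tag{3.8}
$$

We take the best such constants and set $R=\nu_+/\nu_-$. They depend only on $r$ and the bare transport coefficients. By (2.7), the corresponding Dirichlet forms satisfy $\mathcal E_*/\nu_+\le\mathcal E\le\mathcal E_*/\nu_-$.

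Since $\mathcal L$ is symmetric and non-positive, for $s>0$ we have

$$
\eta[O;s]=\frac\beta V\,\sup_f\left\{2\langle f\,\delta O\rangle-s\langle f^2\rangle-\mathcal E(f)\right\}. \tag{3.9}
$$

The dynamics enters only through $\mathcal E$. Replacing $\mathcal E$ by $\mathcal E_*/\nu$ and $f$ by $\nu f$ turns the right side into $\nu\,\eta_*[O;\nu s]$, where $\eta_*$ refers to the simple fluid. Thus, for every observable $O$,

$$
\nu_-\,\eta_*[O;\nu_-s]\le\eta[O;s]\le\nu_+\,\eta_*[O;\nu_+s]. \tag{3.10}
$$

Exchanging the second and third axes of the cube is a symmetry of the simple fluid, and it takes $X_{xy}$ to $X_{xz}$. The outer members of (3.10) are therefore the same for these two operators. Eliminating them gives

$$
\boxed{\ \frac gR\,\delta\nu_2(s/R)\ \le\ \delta\gamma_1(s)\ \le\ gR\,\delta\nu_2(Rs).\ } \tag{3.11}
$$

The constants do not depend on the size of the system, so (3.11) survives the thermodynamic limit. Letting $s\to0$ gives (1.1).

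The other viscosities are also controlled by (3.10). For diagonal strain rates $\tilde A=A$. The static excess dissipation, which defines $\delta\nu_1$, $\delta\nu_4$ and $\delta\nu_5$, then lies between $\nu_-$ and $\nu_+$ times that of the simple fluid. In particular the flow $A_{xx}=-A_{zz}$ measures $(\nu_1+\nu_2)/2$. In an infinite isotropic fluid this flow is equivalent to $xy$ shear, so $(\delta\nu_1+\delta\nu_2)/2$ is within a factor $R$ of $\delta\nu_2$.

We can now see what the one-loop calculation missed. In continuum notation $X_{xz}=-\sqrt{B(B+I)}\int\partial_x\rho\,\partial_z\rho$. Factorizing its correlation function gives the one-loop approximation

$$
\delta\gamma_1\simeq2\beta I^2\int_0^\infty dt\int_q q_x^2q_z^2\,G_{\rho\rho}(\mathbf q,t)^2 . \tag{3.12}
$$

This bubble appears in the noise self-energy $\Sigma_{\hat n\hat n}$ listed in Ref. 1. Its partner in the director response contains a response line, and was excluded by the selection of graphs made there. The fluctuation-dissipation theorem turns that line into a time derivative of $G_{\rho\rho}$, so the graph is equally slow. Similarly, the growth of $\nu_3$ at one loop is the first term in the expansion of the bounded expression (3.7) in powers of $\delta\gamma_1$.

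We turn to the full equations, with finite $K$ and with inertia. The affine map is lost, but the density pattern alone still reveals the direction of the nematic axis.

We assume that the equilibrium state is a uniaxial nematic. This means that as $V\to\infty$, volume averages of local quantities converge in mean square to their values in a pure phase, whose axis $\mathbf n_0$ is random. The structure factor of that phase is

$$
S(\mathbf q)=\langle|\rho_q|^2\rangle=S_0(q)+S_2(q)P_2(\hat{\mathbf q}\cdot\mathbf n_0)+\cdots . \tag{3.13}
$$

We define $\gamma_1$ in the standard way, through the rotational diffusion of the axis [12]. For $V\to\infty$ at fixed $t/V$,

$$
\big\langle P_2\big(\mathbf n_0(t)\cdot\mathbf n_0(0)\big)\big\rangle=\exp(-6k_BT\,t/\gamma_1V). \tag{3.14}
$$

For the equations (2.2) as they stand, the Appendix shows that

$$
\gamma_1\ge\frac{4\Delta^2}{\langle|\Sigma|^2\rangle}\,\nu_{\min},\qquad \Delta=\frac1{10}\int_q q^2S_2(q). \tag{3.15}
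$$

Here $\Sigma$ is the local quadratic expression in $\rho$ given in (A.4). The prefactor is a static quantity. Thus $\gamma_1$ cannot remain bounded as the flow viscosities increase, however small $\gamma_1^0$ may be.

The feedback mechanism acts by adding a slowly decaying kernel to the longitudinal viscosity. We therefore include an arbitrary kernel of the form

$$
\Gamma(q,t)=\sum_jG_j(q)\,e^{-t/\tau_j(q)},\qquad G_j>0 . \tag{3.16}
$$

The kernels of overdamped mode-coupling theory are positive superpositions of exponentials of this kind [13].

To realize (3.16) we introduce relaxing fields $z_j$. We add $\sum_{j,q}G_j|\rho_q-z_{jq}|^2/2\rho_0^2$ to $H$, where $\rho_0$ is the mean density, and set $\dot z_{jq}=(\rho_q-z_{jq})/\tau_j+\text{noise}$. Eliminating the $z_j$ adds $\rho_0^{-2}\int dt'\,\Gamma(q,t-t')\dot\rho_q(t')$ to the chemical potential, which is a longitudinal viscosity with the kernel (3.16). The equilibrium distribution of $\rho$, $\mathbf P$ and $\mathbf n$ is unchanged, and every non-linearity of (2.2) is retained.

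Define the zero-frequency viscosity and the steady-state compliance,

$$
\Gamma_q=\int_0^\infty\Gamma(q,t)\,dt,\qquad J_q=\Gamma_q^{-2}\int_0^\infty t\,\Gamma(q,t)\,dt .
$$

The Appendix shows that

$$
\boxed{\ \gamma_1\ \ge\ \frac{3}{50\rho_0^2}\int_q\frac{\Gamma_q\,S_2(q)^2}{S_0(q)+\rho_0^2k_BT\,J_q}.\ } \tag{3.17}
$$

The structure factor here is the exact one. The bound holds for every $K$, $I$, $\lambda^0$ and $\gamma_1^0$ in the nematic phase.

## 4. Consequences for Supercooling

Consider first density feedback alone. By (1.1) and (3.6), $\gamma_1$ and $|\gamma_2|$ follow the growth of $\nu_2$ up to bounded factors. If $\nu_2\sim(T-T_c)^{-\mu}$, they have the same exponent $\mu$. If the power law gives way to activated behavior, they do so too. Taking $O$ to be a density mode in (3.10) shows that the density arrests exactly where the simple fluid does.

At an ideal transition the inequalities become an equality. Let $G=\lim_{s\to0}s\,\delta\nu_2(s)$ be the shear modulus of the glass. Let $D_1=\lim_{s\to0}s\,\delta\gamma_1(s)$ be its modulus for rotation of the director relative to the material. In both we take $V\to\infty$ first. Multiplying (3.11) by $s$ makes its two outer members tend to the same limit, so

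$$
D_1=\frac{I^2}{B(B+I)}\,G , \tag{4.1}
$$

whatever the bare viscosities. The director is pinned at precisely the point where the shear modulus appears.

As $\gamma_1\to\infty$, (3.7) gives

$$
\lambda\to\lambda_c,\qquad \nu_3\to\nu_3^0+\tfrac14\gamma_1^0(\lambda^0-\lambda_c)^2 . \tag{4.2}
$$

Since $|\lambda_c|>1$, a nematic of this model that tumbles at high temperature becomes flow-aligning when sufficiently supercooled. The modulus associated with $\nu_3$ vanishes, so the glass is a soft solid of the type described by Golubović and Lubensky and by Olmsted [14].

For large $K$ we may insert these coefficients into linearized hydrodynamics. At an angle $\theta$ between $\mathbf k$ and $\mathbf n_0$, the two director modes relax at the rates

$$
Kk^2\left[\frac1{\gamma_1}+\frac{(1+\lambda\cos2\theta)^2}{4\nu_L}\right],\qquad
Kk^2\left[\frac1{\gamma_1}+\frac{(1+\lambda)^2\cos^2\theta}{4\nu_T}\right], \tag{4.3}
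$$

where $\nu_L=\nu_3\cos^22\theta+\frac12(\nu_1+\nu_2)\sin^22\theta$ and $\nu_T=\nu_2\sin^2\theta+\nu_3\cos^2\theta$. Both rates vanish at the transition, except in the pure bend and pure splay geometries, where the soft shear lets the director relax.

A twist fluctuation has no backflow. At long wavelengths its relaxation function is $\gamma_1(s)/[s\gamma_1(s)+Kk^2]$. In the glass it therefore retains a frozen fraction $D_1/(D_1+Kk^2)$, which tends to one as $k\to0$.

For finite $K$ we use (3.17). Suppose the slow part of the kernel has the usual scaling form $\Gamma(q,t)=F_q(t/\tau)$, where $F_q$ has a finite integral and a finite first moment. Then $\Gamma_q\propto\tau$ while $J_q$ stays finite. Provided $S_2\neq0$ at these wavenumbers, $\gamma_1$ grows at least in proportion to $\tau$.

We come finally to the random anisotropy proposed in Ref. 1. Statistically isotropic random axes destroy long-range order in three dimensions [15]. The axes here, however, were produced by the nematic itself. The analogous memory is familiar in elastomers crosslinked in the nematic phase [16].

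Let $Z$ denote the variables that freeze, either $\rho$ itself or the $z_j$, and suppose that the liquid is in equilibrium when they do. The remaining variables have the conditional distribution $p_{\rm eq}(\,\cdot\,|Z)$. For $Z=\rho$, this is exactly the Gibbs distribution of the random anisotropy model. Averaging over $Z$ returns $p_{\rm eq}$, which is the mechanism behind the identities of Nishimori and those for pinned fluids [17]. Every averaged equal-time director correlation therefore keeps its value in the liquid, and long-range order is undiminished.

The direction of this order is frozen. The Appendix constructs a tensor $Y(Z)$ that converges to a non-zero multiple of the order parameter $Q=V^{-1}\int(\mathbf{nn}-\frac13)$, provided the structure is anisotropic. The conditional mean $\langle Q\rangle_Z$ approximates $Q$ in mean square at least as well as any multiple of $Y$. Hence

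$$
\big\langle|Q-\langle Q\rangle_Z|^2\big\rangle\to0\qquad(V\to\infty). \tag{4.4}
$$

No further supercooling is needed to fix the axis.

We can also treat a glass whose director is subsequently cooled to zero temperature at fixed $\rho$. Write

$$
\partial_i\rho\,\partial_j\rho=M_\perp(\delta_{ij}-n_{0i}n_{0j})+M_\parallel n_{0i}n_{0j}+\delta M_{ij},
$$

where $\delta M$ has zero mean and power spectrum $\Psi(\mathbf k)=\langle|\delta M_k|^2\rangle$. Suppose that $h=I(M_\perp-M_\parallel)>0$.

Put $\psi=\mathbf{nn}-\mathbf n_0\mathbf n_0$, and let $\vartheta$ be the angle between $\mathbf n$ and $\mathbf n_0$. For a unit vector, $|\nabla\psi|^2=2|\nabla\mathbf n|^2$ and $|\psi|^2=2\sin^2\vartheta$. Without any small-angle expansion,

$$
H[\mathbf n]-H[\mathbf n_0]=\tfrac14\int d^3x\left[K|\nabla\psi|^2+h|\psi|^2+2I\,\delta M\!:\!\psi\right]. \tag{4.5}
$$

Define

$$
\alpha^2=\frac1V\sum_k(Kk^2+h)|\psi_k|^2,\qquad b^2=\frac{I^2}V\sum_k\frac{|\delta M_k|^2}{Kk^2+h}.
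$$

By the Schwarz inequality, (4.5) is at least $V(\alpha^2-2\alpha b)/4$. If it is at most $\epsilon V$, with $\epsilon\ge0$, then $\alpha^2\le4b^2+8\epsilon$. The spatial mean of $\sin^2\vartheta$ is at most $\alpha^2/2h$. Averaging over the frozen density gives

$$
\overline{\sin^2\vartheta}\ \le\ \frac{2I^2}{h}\int_k\frac{\Psi(\mathbf k)}{Kk^2+h}+\frac{4\epsilon}{h}. \tag{4.6}
$$

With $\epsilon=0$ this applies to the ground state, and to every metastable state reached by descent from the uniform one. The order parameter along $\mathbf n_0$ is $1-\frac32\overline{\sin^2\vartheta}$, so long-range order survives whenever the right side is below $2/3$.

As an example, take the Gaussian density of Ref. 1, frozen about a uniform director, with $S(\mathbf q)=k_BT/(U''+Bq^2+Iq_z^2)$ for $q<\Lambda$. Let $\mathbf q'$ be $\mathbf q$ with its $x$ and $z$ components exchanged. Then

$$
h=\tfrac12\beta I^2\int_q(q_x^2-q_z^2)^2S(\mathbf q)S(\mathbf q')>0 .
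$$

By Wick's theorem, $\Psi\le2\int_qq^4S^2$, and $\Psi$ vanishes for $k>2\Lambda$. The first term of (4.6) is therefore at most $(4I^2\Lambda/\pi^2hK)\int_qq^4S^2$. For $|I|\ll B$ and $U''\ll B\Lambda^2$ this becomes $30k_BT\Lambda/\pi^2K$, where $T$ is the freezing temperature. The coupling $I$ drops out, because the aligning field and the variance of the random anisotropy are both of order $I^2$.

We close with the limits of these results. They compare transport coefficients at a given state point and do not establish that an ideal transition exists. The two-sided bound and (4.1)–(4.2) are derived for $K\to\infty$ and creeping flow. At finite $K$ we have only lower bounds, and in (3.17) the kernel is an input. We expect director fluctuations to give $\nu_3$ a growing part of small amplitude, but we have not shown this.

## Appendix

We prove (3.15) and (3.17). Both follow from one inequality, which does not require a symmetric generator.

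Suppose that a function $f$ satisfies $\langle f\mathcal Lu\rangle^2\le c\,\mathcal E(u)$ for all $u$. Then, for every $s>0$,

$$
s^2\int_0^\infty dt\,e^{-st}\big\langle[f(t)-f(0)]^2\big\rangle\le2c . \tag{A.1}
$$

To see this, set $u=s(s-\mathcal L)^{-1}f$ and $w=f-u$, so that $sw=-\mathcal Lu$. The left side of (A.1) equals $2p$, where $p=s\langle fw\rangle$. On the one hand, $p=-\langle f\mathcal Lu\rangle\le\sqrt{c\,\mathcal E(u)}$. On the other, $p=\mathcal E(u)+s\langle w^2\rangle\ge\mathcal E(u)$. Hence $p^2\le cp$, which proves (A.1).

Let a superscript $\circ$ denote the traceless part of a tensor. For a field $\zeta$ and a weight $\varphi(q)$, define

$$
Y_{ij}=\frac1{2V}\sum_{q\ne0}\varphi(q)\,(\hat q_i\hat q_j)^\circ\,|\zeta_q|^2 . \tag{A.2}
$$

We take $\zeta$ to be either $\rho$ or the sum of $\rho$ and an independent isotropic Gaussian field. The angular average of $(\hat{\mathbf q}\hat{\mathbf q})^\circ P_l(\hat{\mathbf q}\cdot\mathbf n_0)$ is $\frac15\delta_{l2}(\mathbf n_0\mathbf n_0)^\circ$. In the nematic phase, therefore,

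$$
Y\to\Delta\,(\mathbf n_0\mathbf n_0)^\circ,\qquad\Delta=\frac1{10}\int_q\varphi\,S_2 .
$$

The convergence is in mean square, and by stationarity it is uniform in time. Also, $|\mathbf n_0\mathbf n_0-\mathbf n_0'\mathbf n_0'|^2=\frac43[1-P_2(\mathbf n_0\cdot\mathbf n_0')]$.

Apply (A.1) to each $Y_{ij}$ and sum, writing $c$ for the sum of the constants. Put $s=\sigma/V$, let $V\to\infty$ and use (3.14). With $d=k_BT/\gamma_1$, the result is

$$
\frac43\Delta^2\,\frac{6d\,\sigma}{\sigma+6d}\le2cV .
$$

Letting $\sigma\to\infty$ gives

$$
\gamma_1\ge\frac{4k_BT\Delta^2}{cV}. \tag{A.3}
$$

*Proof of (3.15).* Take $\zeta=\rho$ and $\varphi=q^2$, so that $Y_{ij}=\frac1{2V}\int(\rho_i\rho_j)^\circ$, where subscripts on $\rho$ denote derivatives. The continuity equation gives $\dot Y_{ij}=-V^{-1}\int v_l\,\rho\,\partial_l(\rho_{ij})^\circ$. Direct differentiation shows that $\rho\,\partial_l(\rho_{ij})^\circ=\partial_k\Sigma^{ij}_{kl}$, with

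$$
\Sigma^{ij}_{kl}=\Big[\delta_{kl}\big(\rho\rho_{ij}+\tfrac12\rho_i\rho_j\big)-\tfrac12(\delta_{ki}\rho_j+\delta_{kj}\rho_i)\rho_l\Big]^\circ , \tag{A.4}
$$

where the trace is removed in $i,j$. Thus $\dot Y_{ij}=V^{-1}\int\Sigma^{ij}_{kl}\,\partial_kv_l$.

The dissipative part of $\mathcal L$ annihilates $Y$, and the reversible part is antisymmetric. Using $\mathbf v=\delta H/\delta\mathbf P$ to integrate by parts in $\mathbf P$, we obtain

$$
\langle Y_{ij}\mathcal Lu\rangle=-\langle u\dot Y_{ij}\rangle=-\frac{k_BT}V\left\langle\int d^3x\,\Sigma^{ij}_{kl}\,\partial_k\frac{\delta u}{\delta P_l}\right\rangle .
$$

The Schwarz inequality and (2.5) give $cV=k_BT\langle|\Sigma|^2\rangle/\nu_{\min}$, where $|\Sigma|^2$ is summed over all four indices. Equation (A.3) is then (3.15).

*Proof of (3.17).* Take

$$
\zeta_q=\sum_j\pi_jz_{jq},\qquad \pi_j=G_j\tau_j/\Gamma_q ,
$$

so that $\sum_j\pi_j=1$. In equilibrium the differences $z_{jq}-\rho_q$ are independent Gaussian variables of variance $\rho_0^2k_BT/G_j$. Hence

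$$
\langle|\zeta_q|^2\rangle=S(\mathbf q)+\rho_0^2k_BT\sum_j\frac{\pi_j^2}{G_j}=S(\mathbf q)+\rho_0^2k_BT\,J_q .
$$

The reversible part of $\mathcal L$ does not move the $z_j$, so only the symmetric part contributes to $\langle Y_{ij}\mathcal Lu\rangle$. The Schwarz inequality for the Dirichlet form then allows us to take $c=\sum_{ij}\mathcal E(Y_{ij})$.

The mobility of $z_j$ is $\rho_0^2/G_j\tau_j$, so that of $\zeta$ is $\sum_j\pi_j^2\rho_0^2/G_j\tau_j=\rho_0^2/\Gamma_q$. Since $|(\hat{\mathbf q}\hat{\mathbf q})^\circ|^2=\frac23$,

$$
cV=\frac23\,\rho_0^2k_BT\int_q\frac{\varphi^2}{\Gamma_q}\,\big(S_0+\rho_0^2k_BT\,J_q\big). \tag{A.5}
$$

Choose $\varphi=\Gamma_qS_2/(S_0+\rho_0^2k_BTJ_q)$, and let $\mathcal J$ be the integral in (3.17). Then $\Delta=\mathcal J/10$ and $cV=\frac23\rho_0^2k_BT\,\mathcal J$. Equation (A.3) gives $\gamma_1\ge3\mathcal J/50\rho_0^2$, which is (3.17).
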